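\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{prf}{Proof}

\newcommand{\om}{\omega}
\newcommand{\omi}{\omega_1}
\newcommand{\bn}{\omega^\omega}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\cle}{\preccurlyeq}
\newcommand{\ncle}{\not\preccurlyeq}
\newcommand{\sq}{\subseteq}
\newcommand{\fs}[1]{\boldsymbol{\Sigma}^1_{#1}}
\newcommand{\fp}[1]{\boldsymbol{\Pi}^1_{#1}}
\newcommand{\rL}{\mathbf L}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\ROD}{\mathrm{ROD}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\cA}{\mathscr A}
\newcommand{\cN}{\mathscr N}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\done}[1]{\hspace*{\fill}\mbox{$\square$ ({\small #1})}}

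\begin{document}

\title{Countable cofinality and decomposition\\
of thin orderings by Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kanovei and Lyubetsky proved that a thin subset of a Borel quasi-order
is countably cofinal if it is analytic, or $\ROD$ in the Solovay model,
or $\fs2$ while $\omi$ is inaccessible to reals. We give a short proof
that uses only textbook facts on category, forcing and absoluteness.
We do the same for their decomposition of thin $\OD$ sets into $\OD$
chains in the Solovay model. An example answers their question on
chains of uncountable cofinality in the negative.
\end{abstract}

\section{Introduction}

The structure theory of \emph{thin} Borel orderings, those without
perfect antichains, is due to Harrington, Marker and Shelah \cite{hms},
and continues the work on long chains in \cite{hs,sh}. It implies that
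a thin Borel set cannot be cofinal in an order such as eventual
domination. Kanovei and Lyubetsky extended this conclusion to three
wider classes of definable sets. Our purpose is to give a simple proof
of their theorem.

\begin{theorem}[{\cite[Theorem 1]{kl}}]\label{main}
Let $\cle$ be a Borel PQO with Borel domain $D\sq\bn$, and let
$X\sq D$ be thin. Each of the following assumptions implies that $X$ is
countably cofinal:
\begin{enumerate}
\item[\rm(i)] $X$ is $\fs1$. Here every subset of $X$ is countably
cofinal as well, so no chain in $X$ has uncountable cofinality.
\item[\rm(ii)] The universe is the Solovay model and $X$ is $\ROD$.
\item[\rm(iii)] $X$ is $\fs2$, and $\omi^{\rL[r]}<\omi$ for all reals $r$.
\end{enumerate}
In particular, such a set $X$ can be cofinal in $D$ only if $D$ is
countably cofinal.
\end{theorem}

In \cite{kl}, part (i) is derived from two theorems of \cite{k14},
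obtained by Gandy--Harrington forcing on the pattern of \cite{hms}: a
decomposition into Borel chains, and a linearization into some
$2^\al$. Miller and Vidny\'anszky \cite{mv} have since given a
classical proof of the decomposition, using the $\mathbb G_0$ dichotomy
infinitely many times. On that route one still has to exclude
$\omi$-chains in Borel linear orders. Section~\ref{an} proves (i)
directly, with neither decomposition nor linearization. We take limits
of a bad $\omi$-sequence along the ultrafilters of a countable algebra,
and apply the Kuratowski--Ulam and Mycielski theorems.

Part (ii) is derived in \cite{kl} from a theorem of Stern \cite{st} on
Borel sets of bounded rank, and (iii) by transferring thinness to an
auxiliary Solovay model and cofinality back. Here both parts follow in
a few lines (Sections \ref{sol} and \ref{s12}) from one counting
argument, given in full in Section~\ref{count}. The idea of the count
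is Stern's; see also Hjorth \cite{hj}. We never leave the universe, and
absoluteness of thinness is not needed.

It is asked in \cite{kl} whether chains of uncountable cofinality are
excluded in cases (ii) and (iii) too. Section~\ref{ex} shows that they
are not.

The other main result of \cite{kl} also has a short proof by category.

\begin{theorem}[in the Solovay model; {\cite[Theorem 2]{kl}}]\label{dec}
Let $r$ be a real, $\cle$ an $\OD(r)$ PQO on $\bn$, and $X\sq\bn$ a
thin $\OD(r)$ set. Then every point of $X$ lies in an $\OD(r)$ chain.
\end{theorem}

The proof occupies Sections \ref{top} and \ref{anti}. As in
\cite{hms,kl}, a perfect antichain is built by splitting inside the
classes of finer and finer equivalence relations. Our classes are just
the closures of connected components of the incomparability graph in
the $\OD$ topology (for which see \cite{k97}). This removes the reduced
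product forcing, the lexicographic invariants and the compression lemma
of \cite{kl}. Lemma~\ref{nonm} adapts to these classes a category
argument carried out for $\mathbb G_0$ in \cite[\S1]{mv}, but no
$\mathbb G_0$ dichotomy is used.

\section{Notation and standard facts}\label{not}

A \emph{PQO} is a reflexive transitive relation $\cle$. We write
$x\prec y$ if $x\cle y$ and $y\ncle x$, and $x\perp y$ if $x\ncle y$
and $y\ncle x$. For a subset $A$ of the domain, let
$\dn A=\{x:\exists a\in A\,(x\cle a)\}$. The set $A$ is
\begin{description}
\item[\normalfont\itshape a chain] if $x\perp y$ holds for no $x,y\in A$;
\item[\normalfont\itshape an antichain] if $x\perp y$ for all distinct $x,y\in A$;
\item[\normalfont\itshape thin] if it includes no nonempty perfect antichain;
\item[\normalfont\itshape countably cofinal] if $A\sq\dn Y$ for some countable $Y\sq A$.
\end{description}
Put $\cN_s=\{x\in\bn:s\subset x\}$. A real $y$ codes a sequence of
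reals $(y)_n$ in the usual way. The \emph{Solovay model} is the ZFC
model obtained from $\rL$ by the Levy collapse of an inaccessible
cardinal to $\omi$. $\OD(r)$ means definable from $r$ and ordinals, and
$\ROD$ means $\OD(r)$ for some real $r$.

In Polish spaces, $\fs1$ and $\fp1$ sets have the Baire property, and a
nonmeager set with the Baire property is comeager in some nonempty open
set. We also use the following classical theorems.
\begin{description}
\item[\normalfont\itshape Kuratowski--Ulam] \cite[8.41]{ke}. A set with
the Baire property in a product of two Polish spaces is comeager iff
comeager many of its sections are comeager.
\item[\normalfont\itshape Mycielski] \cite[19.1]{ke}. If $Q$ is a meager
binary relation on a nonempty Polish space without isolated points, then
there is a Cantor set no two distinct points of which are $Q$-related.
\item[\normalfont\itshape Sierpi\'nski] \cite[8.19]{ke}. A separable
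metrizable space which is a continuous open image of a Polish space is
Polish.
\item[\normalfont\itshape Shoenfield] \cite[Chapter 25]{je}. Every
nonempty $\Sigma^1_2(z)$ set of reals meets $\rL[z]$.
\end{description}

\section{Thin analytic sets}\label{an}

Theorem~\ref{main}(i) comes from the next result. Statements of this
kind go back to \cite{hs,sh}, and our concern is the proof. The device
of placing a third generic point between two given ones is familiar from
Harrington's proof of Silver's theorem and from \cite{hms}.

\begin{theorem}\label{seq}
Let $\cle$ be a PQO on $X\sq\bn$ such that
$N=\{\ang{x,y}\in X^2:x\ncle y\}$ is $\fs1$. Suppose that points
$x_\al\in X$, $\al<\omi$, satisfy $x_\beta\ncle x_\al$ whenever
$\al<\beta$. Then $X$ is not thin.
\end{theorem}

\begin{prf}[Theorem~\ref{main}(i) from Theorem~\ref{seq}]
If $Y\sq X$ is not countably cofinal, choose by recursion
$x_\beta\in Y\smallsetminus\dn\{x_\al:\al<\beta\}$ for $\beta<\omi$.
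By Theorem~\ref{seq}, $X$ is not thin.
\done{Theorem \ref{main}(i)}
\end{prf}

\begin{prf}[Theorem~\ref{seq}]
Let $F$ map $\bn$ continuously onto $N$. For each uncountable
$B\sq\omi$, fix an injection $f_B:\omi\to B$ with $f_B(\al)>\al$ for all
$\al$, and a map $w_B:\omi\to\bn$ such that
\[
F(w_B(\al))=\ang{x_{f_B(\al)},x_\al}.
\]
Closing off in $\om$ steps, we get a countable algebra $\cA$ of subsets
of $\omi$ which, for each uncountable $B\in\cA$, contains all the sets
$w_B^{-1}[\cN_s]$ and is closed under images and preimages by $f_B$.
Below, $B$ ranges over the uncountable members of $\cA$.

Let $Z$ be the Stone space of $\cA$ modulo countable sets. It consists
of the ultrafilters of $\cA$ with no countable member, and is compact
metrizable, with a base of nonempty clopen sets $Z_B=\{u:B\in u\}$. The
map $A\mapsto f_B[A]$ is an isomorphism of $\cA$ onto
$\{A\in\cA:A\sq\ran f_B\}$ that preserves cardinality. Therefore
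\[
\hat f_B(u)=\{A\in\cA:f_B^{-1}[A]\in u\}
\]
defines a homeomorphism of $Z$ onto the open set $Z_{\ran f_B}\sq Z_B$.

For a map $h$ on $\omi$, write $\lim_u h=a$ if the $h$-preimage of every
neighborhood of $a$ includes a member of $u$. Let $\pi(u)$ be the limit
along $u$ of $\al\mapsto x_\al$, when it exists. For fixed $B$ and $n$,
the set
\[
\{u\in Z:\exists s\in\om^n\ (w_B^{-1}[\cN_s]\in u)\}
\]
is open. It is dense because a countable partition of an uncountable
set has an uncountable part. Let $Z'$ be the intersection of all these
sets, a dense $G_\delta$. On $Z'$ each $\lim_u w_B$ exists and depends
continuously on $u$. As $F$ is continuous, for $u\in Z'$ both
$\pi(\hat f_B(u))$ and $\pi(u)$ exist, and
$F(\lim_u w_B)=\ang{\pi(\hat f_B(u)),\pi(u)}$. Thus $\pi$ maps $Z'$
continuously into $X$, and
\begin{equation}\label{shift}
\pi(\hat f_B(u))\ncle\pi(u)\qquad\text{for all $u\in Z'$ and all $B$.}
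\end{equation}
Let $u\mathrel Qv$ mean that $u,v\in Z'$ and $\pi(u)\cle\pi(v)$. The
relation $Q$ is $\fp1$, so it has the Baire property.

\emph{We claim that $Q$ is meager in $W\times W$ for some nonempty open
$W\sq Z$.} Suppose not. Then $Q$ is comeager in a nonempty open
rectangle $Z_B\times W$, and also in a nonempty open rectangle
$W'\times V\sq W\times W$. By Kuratowski--Ulam there is $v\in W'$ such
that $\{u:u\mathrel Qv\}$ is comeager in $Z_B$ and
$\{u:v\mathrel Qu\}$ is comeager in $V$. The $\hat f_B$-preimage of the
first set is comeager in $Z$, so it meets the second. This gives
$u\in Z'$ with $\hat f_B(u)\mathrel Qv\mathrel Qu$, which contradicts
\eqref{shift} by transitivity.

Take $W$ as claimed. On the Polish space $W\cap Z'$ the relation $Q$ is
meager and reflexive, so this space has no isolated points. By
Mycielski's theorem it includes a Cantor set $P$ such that
$\pi(u)\perp\pi(v)$ for all distinct $u,v\in P$. Then $\pi$ is
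continuous and injective on $P$, and $\pi[P]$ is a perfect antichain
in $X$.
\done{Theorem \ref{seq}}
\end{prf}

\section{A corollary and a counterexample}\label{ex}

Since Theorem~\ref{seq} requires only the complement of the order to be
analytic, it also yields the following known result.

\begin{corollary}[\cite{hs,sh}]
A linear $\fp1$ PQO on a Borel set has no strictly increasing
$\omi$-sequence.\qed
\end{corollary}

On the other hand, the set $X$ in that theorem cannot be taken $\fp1$,
even inside a Borel order.

\begin{example}[a $\Pi^1_1$ chain with an increasing $\omi$-sequence]
A \emph{word} is a countably infinite subset of $2^\om$ equipped with an
arbitrary linear order. Words are coded by a Borel set $D$ of reals, a
code being a linear order on $\om$ together with an injective
$\om$-sequence in $2^\om$. For words $S,T$, put $S\cle T$ if either
\begin{itemize}
\item $S$ is an initial segment of $T$, possibly all of it, or
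\item $S$ and $T$ have a common initial segment $I$, possibly empty,
such that $S\smallsetminus I$ and $T\smallsetminus I$ have first
elements $s$ and $t$ with $s<_{\rm lex}t$.
\end{itemize}
Initial segments are taken here with their orders. Transitivity holds as
for any lexicographic order, because two initial segments of the middle
word are nested. Since $I$ is determined by the index of $s$, the
relation is arithmetical in the codes. So it is a Borel PQO on $D$.

The codes of wellordered words form a $\Pi^1_1$ set $X$. It is a chain,
as one sees by looking at the longest common initial segment of two such
words. Now let $a_\xi$, $\xi<\omi$, be distinct points of $2^\om$. The
words $\ang{a_\xi:\xi<\al}$, $\om\le\al<\omi$, increase strictly.
Choosing a code for each, we get a chain of cofinality $\omi$ in
$X$.\qed
\end{example}

The example works in ZFC, and $X$ is thin, $\OD$ and $\fs2$. Hence the
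additional assertion of Theorem~\ref{main}(i) fails in both cases (ii)
and (iii). This answers the question in \cite[Introduction]{kl}; compare
\cite[Problem 6]{k10}. The sequence is obtained by choice, and is not
claimed to be definable.

\section{Counting lemma}\label{count}

In this section $M=\rL[r]$ for a real $r$, and we assume that
\emph{the true $\omi$ is inaccessible in $M$}.

For infinite $\la<\omi$, let $\Coh_\la$ be the set of all $g\in\la^\om$
generic over $M$ for the forcing $\la^{<\om}$. Only countably many
subsets of $\la^{<\om}$ lie in $M$, so $\Coh_\la$ is a dense $G_\delta$
in the Polish space $\la^\om$.

A \emph{name} is a triple $\nu=\ang{\la,p,\tau}\in M$, where
$\om\le\la<\omi$, $p\in\la^{<\om}$, and
$\tau\sq\la^{<\om}\times\om^{<\om}$ is such that the empty condition
forces
\[
\tau[g]=\bigcup\{s:\exists q\subset g\ (\ang{q,s}\in\tau)\}
\]
to be a real. The set of all names belongs to $M$. For fixed $\la$
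there are countably many names, the maps $g\mapsto\tau[g]$ are
continuous on $\Coh_\la$, and each real of $M[g]$ is some $\tau[g]$.
Put $C_\nu=\{g\in\Coh_\la:p\subset g\}$, and $\nu|q=\ang{\la,q,\tau}$ for
$q\supseteq p$. For $H\sq\bn\times\bn$ let
\[
H(\nu)=\{x:\ang{x,\tau[g]}\in H\text{ for nonmeager many }g\in C_\nu\}.
\]

\begin{lemma}[counting lemma, after Stern \cite{st}]\label{stern}
If $H$ is a Borel set with a code in $M$, then there are only countably
many sets $H(\nu)$, as $\nu$ ranges over all names.
\end{lemma}

\begin{prf}
By recursion on the code, inside $M$, we define a function $t_H$ on
names. The formulas below show by induction that
$t_H(\nu)=t_H(\nu')$ implies $H(\nu)=H(\nu')$.

If $H=\cN_a\times\cN_b$, let $t_H(\nu)\in\{0,1\}$ record whether some
$q\supseteq p$ forces $b\subset\tau[g]$. Accordingly $H(\nu)$ is $\cN_a$
or empty.

If $H=\bigcup_nH_n$, then $H(\nu)=\bigcup_nH_n(\nu)$. Let
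$t_H(\nu)=\ang{t_{H_n}(\nu):n<\om}$.

If $H$ is the complement of $J$, then
$H(\nu)=\bigcup_{q\supseteq p}(\bn\smallsetminus J(\nu|q))$ by the Baire
property. Let $t_H(\nu)=\{t_J(\nu|q):q\supseteq p\}$.

At each step the new range is included in a countable product of earlier
ranges or in the power set of one, computed in $M$. By inaccessibility
all the ranges have size less than $\omi$ in $M$. So they are
countable.\qed
\end{prf}

Call $A\sq\bn$ \emph{tame} if there is an infinite $\la<\omi$ such that,
for every $g\in\Coh_\la$, the set $A$ is $\Sigma^1_1(z)$ for some real
$z\in M[g]$.

\begin{lemma}\label{tame}
Let $\cle$ be a Borel PQO with a code in $M$. If a thin set $X$ is a
union of tame sets, then $X$ is countably cofinal.
\end{lemma}

\begin{prf}
Let $H=\{\ang{x,y}:\exists n\,(x\cle(y)_n)\}$ and
$H^y=\{x:\ang{x,y}\in H\}$. Consider a nonempty tame $A\sq X$, with
witness $\la$. By Theorem~\ref{main}(i) there is a real $y$ such that
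\begin{equation}\label{cof}
\forall n\ ((y)_n\in A)\quad\text{and}\quad A\sq H^y.
\end{equation}
Any such $y$ satisfies $H^y=\dn A$; in particular $\dn A$ is Borel. For
each $g\in\Coh_\la$, condition \eqref{cof} is $\Sigma^1_2$ in a real of
$M[g]$, so by Shoenfield some $y\in M[g]$ satisfies it. Hence $\Coh_\la$
is covered by the countably many $\fp1$ sets
$\{g:H^{\tau[g]}=\dn A\}$. One of them is comeager in $C_\nu$ for some
$\nu=\ang{\la,p,\tau}$, and then $\dn A=H(\nu)$.

By Lemma~\ref{stern} there are thus only countably many sets $\dn A$
with $A\sq X$ tame. By \eqref{cof}, each of them equals $\dn Y$ for a
countable $Y\sq X$. Choose one $Y$ for each. The union of the chosen
sets is countable and cofinal in $X$.\qed
\end{prf}

\section{Thin ROD sets in the Solovay model}\label{sol}

We use three basic properties of the Solovay model \cite{so}, valid for
every real $r$ and $M=\rL[r]$.
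\begin{enumerate}
\item[(S1)] $\omi$ is inaccessible in $M$, and every real lies in $M[g]$
for some infinite $\la<\omi$ and $g\in\Coh_\la$.
\item[(S2)] Every $\OD(r)$ subset of $\Coh_\la$ is open in $\Coh_\la$.
\item[(S3)] Every $\ROD$ subset of a Polish space has the Baire
property. Hence so does its preimage under any continuous map from a
Polish space, such a map being coded by a real.
\end{enumerate}
Property (S2) is the usual consequence of homogeneity: a true statement
about $g$, $r$ and ordinals can be expressed in $M[g]$, and so is forced
by an initial segment of $g$.

For a name $\nu=\ang{\la,p,\tau}$, put $A_\nu=\{\tau[g]:g\in C_\nu\}$.
This is a nonempty $\OD(r)$ set.

\begin{lemma}[in the Solovay model]\label{cover}
Every $\OD(r)$ set $X\sq\bn$ is a union of sets $A_\nu$, and all of
these are tame.
\end{lemma}

\begin{prf}
Let $x\in X$. By (S1), $x=\tau[g]$ for some $\la$, $\tau$ and
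$g\in\Coh_\la$. By (S2), applied to $\{g':\tau[g']\in X\}$, there is
$p\subset g$ such that $x\in A_\nu\sq X$ for $\nu=\ang{\la,p,\tau}$.

Let $\mu<\omi$ be the cardinality in $M$ of the power set of $\la$. If
$h\in\Coh_\mu$, then $M[h]$ contains a real coding $\la$, $p$, $\tau$
and a list of all dense subsets of $\la^{<\om}$ that lie in $M$. The set
$A_\nu$ is $\Sigma^1_1$ in this real.\qed
\end{prf}

To prove Theorem~\ref{main}(ii), choose $r$ so that $X$ is $\OD(r)$ and
$\cle$ has a Borel code in $\rL[r]$, and apply Lemmas \ref{cover} and
\ref{tame}.
\done{Theorem \ref{main}(ii)}

\section{Thin $\fs2$ sets}\label{s12}

Assume the hypotheses of Theorem~\ref{main}(iii). Choose $r$ so that $X$
is $\Sigma^1_2(r)$ and $\cle$ has a Borel code in $M=\rL[r]$. The
cardinal $\omi$ is regular in $M$. It is not the successor of any
$\kappa$ there, as otherwise $\omi=\omi^{\rL[r,w]}$ for a real $w$
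coding $\kappa$. Since $M$ satisfies GCH, $\omi$ is inaccessible in $M$.

There are trees $T(x,y)\sq\om^{<\om}$, uniformly recursive in $x,y,r$,
such that $x\in X$ iff $T(x,y)$ is wellfounded for some $y$. For
infinite $\la<\omi$, let $X_\la$ be the set of all $x$ such that, for
some $y$, there is a map $T(x,y)\to\la$ that strictly decreases along
branches. Then $X=\bigcup_\la X_\la$. Every $g\in\Coh_\la$ maps $\om$
onto $\la$, so $X_\la$ is $\Sigma^1_1$ in $r$ and
$\{\ang{m,n}:g(m)<g(n)\}$. Thus $X_\la$ is tame, and Lemma~\ref{tame}
applies.
\done{Theorem \ref{main}(iii)}

\medskip
The last sentence of Theorem~\ref{main} follows by transitivity.

\section{The OD topology and its cells}\label{top}

We turn to Theorem~\ref{dec}. From now on we work in the Solovay model,
with $r$, $\cle$ and $X$ as in that theorem, and write $\OD$ for
$\OD(r)$.

Suppose that some point of $X$ lies in no $\OD$ chain. The set of such
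points is $\OD$, so by Lemma~\ref{cover} it includes a set $U=A_\nu$.
Give $U$ the topology generated by its $\OD$ subsets. It refines the
usual topology, and \emph{every $\OD$ subset of $U$ is clopen}.
Topological notions below refer to this topology.

\begin{lemma}\label{polish}
The space $U$ is Polish.
\end{lemma}

\begin{prf}
The map $g\mapsto\tau[g]$ of $C_\nu$ onto $U$ is continuous by (S2). It
is open, since it sends $C_{\nu|q}$ onto the $\OD$ set $A_{\nu|q}$.
Hence the sets $A_{\nu|q}$ form a countable clopen base of the Hausdorff
space $U$. So $U$ is separable metrizable, and Sierpi\'nski's theorem
applies.\qed
\end{prf}

Let $R\sq U$ be $\OD$. A \emph{component} of $R$ is a connected
component of the graph $\ang{R;\perp}$. Every point of $R$ has a
neighbor in this graph, since the points without neighbors form an $\OD$
chain inside $U$. For $B\sq R$, let $[B]_R$ be the union of the
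components that meet $B$. It is $\OD$ if $B$ is, and therefore open if
$B$ is.

Let $K_R(x)\sq R$ be the closure of the component of $x\in R$. Such sets
are the \emph{cells} of $R$. A point $y\in R$ lies in $K_R(x)$ iff
$x\in[B]_R$ for every $\OD$ set $B\sq R$ containing $y$. This says that
$x$ and $y$ belong to the same $\OD$ unions of components, which is an
equivalence relation. Consequently \emph{the cells partition $R$, and a
cell is a union of components, each of them dense in it}.

Every cell $K$ is a Polish space. By (S3), the relations $\cle$, $\prec$
and $\perp$ have the Baire property in $K\times K$.

\begin{lemma}\label{nonm}
If $K$ is a cell of $R$, then $\perp$ is nonmeager in $K\times K$.
\end{lemma}

\begin{prf}
Suppose that it is meager. The set of all $y\in R$ comparable with
comeager many $z\in K_R(y)$ is $\OD$, hence closed. By Kuratowski--Ulam
it is comeager in $K$. So \emph{every} $y\in K$ is comparable with
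comeager many $z\in K$.

By symmetry, $\cle$ is nonmeager in $K\times K$. So it is comeager in
$(V\cap K)\times(W\cap K)$ for some $\OD$ sets $V,W$ meeting $K$. The
set
\[
S=\{y\in R: y\cle z\text{ for comeager many }z\in W\cap K_R(y)\}
\]
is $\OD$, hence closed, and it meets $K$. We observe that
\begin{itemize}
\item[$(*)$] if $y\in S\cap K$, $y'\in K$ and $y\perp y'$, then
$y'\prec z$ for comeager many $z\in W\cap K$; in particular $y'\in S$.
\end{itemize}
Indeed, comeager many $z\in W\cap K$ satisfy $y\cle z$ and are
comparable with $y'$, and for these $z\cle y'$ would give $y\cle y'$.

By $(*)$, $S$ includes a component that lies in $K$. Being closed, $S$
includes $K$. Every $y'\in K$ has a neighbor in $K$, so the conclusion
of $(*)$ holds for all $y'\in K$. By Kuratowski--Ulam, $\prec$ is
comeager in $(W\cap K)^2$. Then so is its converse, although the two
relations are disjoint.\qed
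\end{prf}

A \emph{piece} is a nonempty set $P=K\cap V$, where $K$ is a cell of
some $\OD$ set $R\sq U$, and $V\sq R$ is $\OD$. Pieces are closed, cells
are pieces, and the relatively open subpieces of a piece form a base
for it.

\begin{lemma}\label{sub}
If $C$ is comeager in a piece $P$, then $C$ is comeager in some cell
included in $P$.
\end{lemma}

\begin{prf}
Let $P=K\cap V$ as above. Then $P$ is a closed union of components of
$V$. We work in the space $P$ and write $[B]$ for $[B]_V$; this operation
preserves openness in $P$. Fix a countable base of $P$, and dense open
sets $O_n\sq P$ with $\bigcap_nO_n\sq C$.

For basic $B$, the open set $[B\cap O_n]$ is dense in $[B]$. Indeed, if
$B'\sq[B]$ is nonempty and open, then so is $[B']\cap B$. The latter set
therefore meets $O_n$, and so $B'$ meets $[B\cap O_n]$.

Choose $x\in P$ outside all the nowhere dense sets
$[B]\smallsetminus[B\cap O_n]$. If a basic set $B$ meets the cell
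$K_V(x)\sq P$, then $x\in[B]$, hence $x\in[B\cap O_n]$, and so
$B\cap O_n$ meets $K_V(x)$. Thus every $O_n$ is dense in $K_V(x)$.\qed
\end{prf}

\section{Constructing a perfect antichain}\label{anti}

It remains to find a perfect antichain in $U$. The construction is the
one used for Galvin's partition theorem (see \cite[\S19]{ke}), with a
passage to cells before each splitting.

Fix a complete compatible metric on $U$, bounded by $1$. For
$s\in2^{<\om}$ we define a piece $P_s$ and a set
$G_s=\bigcap_nO_s^n\sq{\perp}$, where $O_s^0\supseteq O_s^1\supseteq\dots$
are open in $U\times U$. We require:
\begin{enumerate}
\item[(a)] $P_{s0}\cup P_{s1}\sq P_s$, and $P_s$ has diameter at most
$2^{-n}$ for $s\in2^n$;
\item[(b)] if $s,t\in2^n$ extend $w0$ and $w1$ respectively, then $G_w$
is comeager in $P_s\times P_t$;
\item[(c)] for the same $s,t,w$, we have $P_s\times P_t\sq O^n_w$.
\end{enumerate}
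Let $P_\varnothing$ be any cell. Suppose that $P_s$ is defined for
$s\in2^{\le n}$, and $G_w$ for $w\in2^{<n}$.

\emph{Passing to cells.} Replace the pieces $P_s$, $s\in2^n$, one after
another by cells $K_s\sq P_s$, keeping (b). To treat $P_s$, consider the
points of $P_s$ at which, for every $t\ne s$ in $2^n$, the section of
the relevant $G_w$ is comeager in the current $t$-th piece. By
Kuratowski--Ulam these points form a comeager subset of $P_s$. By
Lemma~\ref{sub} this subset is comeager in a cell $K_s\sq P_s$, and by
Kuratowski--Ulam again (b) persists.

\emph{Splitting.} By Lemma~\ref{nonm}, each $K_s$ has relatively open
subpieces $P_{s0},P_{s1}$ such that $\perp$ includes a dense $G_\delta$
subset $G_s$ of $P_{s0}\times P_{s1}$. This product is closed, so $G_s$
is $G_\delta$ in $U\times U$, and we choose the sets $O^k_s$
accordingly. Comeagerness passes to open subrectangles. Hence (b) holds
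at level $n+1$.

\emph{Shrinking.} By (b), the open set $O^{n+1}_w$ is dense in each
relevant rectangle of level $n+1$. Finitely many passages to relatively
open subpieces now secure (a) and (c), and they preserve (b).

For $a\in2^\om$, let $x_a$ be the only point of
$\bigcap_nP_{a\restriction n}$. By (a), the map $a\mapsto x_a$ is
continuous into $U$, hence into $\bn$ with its usual topology. If
$w0\subset a$ and $w1\subset b$, then $\ang{x_a,x_b}\in G_w$ by (c), so
$x_a\perp x_b$. Therefore $\{x_a:a\in2^\om\}$ is a perfect antichain in
$X$, contrary to thinness.
\done{Theorem \ref{dec}}

\end{document}
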